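\documentclass[10pt]{article}

\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}

\title{A short proof of Avenda\~no's bound for the real roots \\
of a bivariate polynomial on a line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\newenvironment{proof}[1][Proof]{\par\noindent{\bf #1: }}{\hfill $\Box$\par}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of Avenda\~no's theorem that a real plane curve defined
by $t$ monomials meets a line $y=ax+b$ not contained in it in at most $6t-4$
real points, multiplicities being counted off the coordinate axes. The proof
rests on one telescoping sum and does not assume Descartes' rule of signs.
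As a consequence of the method, we obtain a bound that depends on the relative
position of the exponents, and we recover from it the bound $6t-7$ of Bihan
and El Hilany for $t\geqslant 3$.
\end{abstract}

\bigskip

\section{Introduction}

By Descartes' rule of signs, a non-zero polynomial $P\in\mathbb{R}[x]$ has at
most $V(P)$ positive roots, where $V(P)$ counts the sign changes of its
coefficients. In particular, a polynomial with $t$ terms has fewer than $t$
positive roots, whatever its degree.

\bigskip

For systems in several variables, A.\ Khovanskii \cite{Kho91} found bounds
that are also independent of the degrees, but exponential in the number of
terms. For a trinomial and a polynomial with $t\geqslant 3$ terms in two
variables, T.Y.~Li, J.M.~Rojas and X.~Wang \cite{LRW03} bounded the number of
non-degenerate positive solutions by $2^{t}-2$. Bounds of order $t^{3}$ were
later obtained with Wronskians by P.~Koiran, N.~Portier and S.~Tavenas
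\cite{KPT15} and by B.~El Hilany and S.~Tavenas \cite{ET24}.

\bigskip

When the trinomial defines a line, M.\ Avenda\~no \cite{Ave09} proved a linear
bound. The purpose of this note is to simplify the proof of his theorem:

\begin{theorem}\label{main}
Let $a,b\in\mathbb{R}$, let $f\in\mathbb{R}[x,y]$ have at most $t$ terms, and
suppose that $g(x)=f(x,ax+b)$ is not the zero polynomial. Count the real roots
of $g$ with multiplicities, but count $0$ and (if $a\neq 0$) $-b/a$ no more
than once. Then the total is at most $6t-4$.
\end{theorem}

The only earlier proof we know is the original one, which is also the basis of
\cite{BEH17}. It needs two separate results on sign changes. Descartes' rule
bounds the roots by the sign changes, and the inequality
$V((x+1)P)\leqslant V(P)$ serves to bound the sign changes by the number of
terms. This inequality is the main lemma of \cite{Ave09}, where it is proved
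by an induction with several cases.

\bigskip

We show that one result is enough. We work on the interval $(0,1)$, with the
line $y=1-x$, and we make the powers of $y$ {\em negative}, so that the
polynomial becomes a power series. Clearing a denominator is then a
multiplication by $1-x$, and creating a root $r$ is a multiplication by $r-x$.
These are the same operation, and one telescoping sum controls both. Negative
exponents also let a single substitution take care of the rest of the real
line, and the lines with $ab=0$ need no separate estimate.

\bigskip

The plan of removing one term at a time, at the price of two sign changes, and
of cutting the line into three intervals is Avenda\~no's, and we keep it. The
telescoping lemma is classical. For polynomials it is the lemma of Segner and
Gauss behind Descartes' rule, and the use of power series and partial sums to
count roots goes back to E.~Laguerre \cite{Lag83}; see also
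\cite[Part V, Chapter 1]{PS76}. Our contribution is the change of setting in
which this lemma suffices.

\bigskip

F.\ Bihan and B.\ El Hilany \cite{BEH17} lowered the bound to $6t-7$ for
$t\geqslant 3$, and showed that this is optimal for $t=3$. Their upper bound
comes from a study of the equality cases in Avenda\~no's argument. In
Section~\ref{sharpening}, which is not needed for Theorem~\ref{main}, we give
a short proof of that bound too.

\section{Proof of Theorem \ref{main}}

\begin{definition}
Let $u=\sum_{k\geqslant 0}u_{k}x^{k}$ be a real power series. A list of
indices $k_{1}<\cdots<k_{n}$ is {\em alternating} for $u$ if
$u_{k_{1}},\ldots,u_{k_{n}}$ are non-zero and alternate in sign. We write
$A(u)$ for the supremum of the lengths of these lists. Thus $A(0)=0$, and
$1\leqslant A(u)\leqslant\infty$ for $u\neq 0$.
\end{definition}

\begin{lemma}\label{telescope}
Let $u\neq 0$ be a real power series, let $r>0$ and put $v=(r-x)u$. Then
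$A(v)\geqslant A(u)$. If $u$ converges at $r$, then $A(v)\geqslant A(u)+1$.
\end{lemma}
\begin{proof}
We have $v_{j}=ru_{j}-u_{j-1}$, where $u_{-1}=0$, and so
$$s_{k}:=v_{0}+v_{1}r+\cdots+v_{k}r^{k}=u_{k}r^{k+1}.$$
Take a non-empty alternating list $k_{1}<\cdots<k_{n}$ for $u$, and put
$k_{0}=-1$ and $s_{-1}=0$. For $1\leqslant i\leqslant n$, the difference
$s_{k_{i}}-s_{k_{i-1}}$ has the sign of $u_{k_{i}}$. Hence so does some
$v_{j}$ with $k_{i-1}<j\leqslant k_{i}$. These $n$ indices $j$ form an
alternating list for $v$.

If $u$ converges at $r$, then $s_{k}\to 0$, so
$\sum_{j>k_{n}}v_{j}r^{j}=-s_{k_{n}}$. Some $v_{j}$ with $j>k_{n}$ therefore
has the sign opposite to that of $u_{k_{n}}$, and this index extends the list.
\end{proof}

\begin{remark}\label{monomial}
We have $A(u+cx^{k})\leqslant A(u)+2$ for $c\in\mathbb{R}$ and $k\geqslant 0$.
Indeed, take an alternating list for $u+cx^{k}$. If it contains $k$, delete
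$k$ and the next index, if there is one. What remains is alternating for $u$.
\end{remark}

\begin{proposition}\label{interval}
Let $c_{i}\in\mathbb{R}$ and $\alpha_{i},\beta_{i}\in\mathbb{Z}$ for
$1\leqslant i\leqslant t$. If the rational function
\begin{equation}\label{form}
h(x)=\sum_{i=1}^{t}c_{i}\,x^{\alpha_{i}}(1-x)^{\beta_{i}}
\end{equation}
is not zero, then it has at most $2t-2$ roots in $(0,1)$, counted with
multiplicities.
\end{proposition}
\begin{proof}
After multiplying $h$ by a large power of $x/(1-x)$, we may assume that
$\alpha_{i}\geqslant 0\geqslant\beta_{i}$ for all $i$. Then $h$ is a
polynomial divided by a power of $1-x$. We identify any such function with its
Taylor series at $0$, which converges on $(-1,1)$. Let $r_{1},\ldots,r_{n}$ be
the roots of $h$ in $(0,1)$, repeated according to multiplicity. It is enough
to show that
$$n+1\leqslant A(h)\leqslant 2t-1.$$

For the first inequality, write $h=(r_{1}-x)\cdots(r_{n}-x)u$, where $u\neq 0$
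is again a polynomial divided by a power of $1-x$. Lemma~\ref{telescope} with
$r=r_{1},\ldots,r_{n}$ gives $A(h)\geqslant A(u)+n\geqslant n+1$.

The second inequality, which is trivial for a sum that vanishes identically,
is proved by induction on $t$. Number the terms so that $\beta_{t}$ is the
largest $\beta_{i}$. Lemma~\ref{telescope} with $r=1$, applied
$-\beta_{t}\geqslant 0$ times, gives
\begin{equation}\label{step}
A(h)\leqslant A\big((1-x)^{-\beta_{t}}h\big)
=A\big(\tilde{h}+c_{t}x^{\alpha_{t}}\big),\qquad
\tilde{h}=\sum_{i<t}c_{i}\,x^{\alpha_{i}}(1-x)^{\beta_{i}-\beta_{t}}.
\end{equation}
If $t=1$, then $\tilde{h}=0$ and $A(h)\leqslant 1$. If $t>1$, then
$A(\tilde{h})\leqslant 2t-3$ by induction, since
$\beta_{i}-\beta_{t}\leqslant 0$, and Remark~\ref{monomial} gives
$A(h)\leqslant 2t-1$.
\end{proof}

\bigskip

\begin{proof}[Proof of Theorem \ref{main}]
Put $h(x)=g(\lambda x)$, where $\lambda=-b/a$ if $ab\neq 0$, and otherwise
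$\lambda$ is any non-zero real number with $g(\lambda)\neq 0$. In the first
case $h=f(\lambda x,b(1-x))$, and in the second $h$ has at most $t$ monomials.
So $h$ has the form~(\ref{form}), and it suffices to show that it has at most
$6t-6$ roots in $\mathbb{R}\setminus\{0,1\}$, counted with multiplicities.

The map $\sigma(x)=1/(1-x)$ sends $(0,1)$ onto $(1,\infty)$ and $(1,\infty)$
onto $(-\infty,0)$, bijectively and with non-zero derivative. The roots in
question therefore correspond, with their multiplicities, to the roots in
$(0,1)$ of $h$, $h\circ\sigma$ and $h\circ\sigma\circ\sigma$. Since
\begin{equation}\label{rotate}
\sigma(x)^{\alpha}(1-\sigma(x))^{\beta}
=(-1)^{\beta}x^{\beta}(1-x)^{-\alpha-\beta},
\end{equation}
these three non-zero functions all have the form~(\ref{form}). By
Proposition~\ref{interval}, they have at most $3(2t-2)=6t-6$ roots in $(0,1)$
altogether.
\end{proof}

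\bigskip

\section{Sharpening the bound}\label{sharpening}

A monomial added at the beginning of a series costs one sign change instead of
two. This observation is used for polynomials in \cite{BEH17}. In our setting
it leads to an explicit bound in terms of the exponents.

\begin{definition}
Let $\alpha,\beta\in\mathbb{Z}^{t}$. An index $i$ is {\em minimal} for
$(\alpha,\beta)$ if no index $j$ satisfies both $\alpha_{j}<\alpha_{i}$ and
$\beta_{j}<\beta_{i}$. We write $p(\alpha,\beta)$ for the number of minimal
indices.
\end{definition}

\begin{proposition}\label{refined}
A non-zero function of the form~(\ref{form}) has at most
$2t-1-p(\alpha,\beta)$ roots in $(0,1)$, counted with multiplicities.
\end{proposition}
\begin{proof}
Translating the exponents does not change $p=p(\alpha,\beta)$. So, as in
Proposition~\ref{interval}, it suffices to prove $A(h)\leqslant 2t-p$ when
$\alpha_{i}\geqslant 0\geqslant\beta_{i}$ for all $i$. We use induction,
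starting from the empty sum. Number the terms so that $\beta_{t}$ is largest
and, subject to this, $\alpha_{t}$ is smallest. Removing the index $t$ then
has no effect on the minimality of the other indices.

If $t$ is not minimal, then (\ref{step}) and Remark~\ref{monomial} give
$A(h)\leqslant(2t-2-p)+2$. If $t$ is minimal, then
$\alpha_{i}\geqslant\alpha_{t}$ for all $i$: by minimality when
$\beta_{i}<\beta_{t}$, and by our numbering when $\beta_{i}=\beta_{t}$. Hence
$\alpha_{t}$ can occur in an alternating list for
$\tilde{h}+c_{t}x^{\alpha_{t}}$ only in the first place, where it can be
deleted alone. Thus $A(h)\leqslant A(\tilde{h})+1\leqslant(2t-2-(p-1))+1$.
In both cases $A(h)\leqslant 2t-p$.
\end{proof}

\begin{corollary}[Bihan and El Hilany]
For $t\geqslant 3$, Theorem~\ref{main} holds with $6t-7$ in place of $6t-4$.
\end{corollary}
\begin{proof}
Take $h$ as in the proof of Theorem~\ref{main}, and put
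$\gamma=-\alpha-\beta$. By (\ref{rotate}) and Proposition~\ref{refined}, $h$
has at most $6t-3-S$ roots in $\mathbb{R}\setminus\{0,1\}$, where
$$S=p(\alpha,\beta)+p(\beta,\gamma)+p(\gamma,\alpha).$$
We need $S\geqslant 6$, which is clear if each summand is at least $2$. An
index that minimizes either vector of a pair is minimal for that pair, so by
cyclic symmetry we may assume that $p(\alpha,\beta)=1$.

One index $i$ is then the unique minimizer of both $\alpha$ and $\beta$. It is
minimal for all three pairs, and it is the unique maximizer of $\gamma$. Sort
the other indices by non-decreasing $\gamma$, and let $j$ and $k$ be the first
two. The index $j$ is minimal for $(\beta,\gamma)$ and for $(\gamma,\alpha)$.
The index $k$ is minimal for at least one of these pairs. Otherwise, as only
$j$ can have a smaller $\gamma$ than $k$, we would get
$\alpha_{j}<\alpha_{k}$, $\beta_{j}<\beta_{k}$ and $\gamma_{j}<\gamma_{k}$,
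although both triples have sum zero. Therefore $S\geqslant 3+2+1$.
\end{proof}

\bigskip

The hypothesis $t\geqslant 3$ is necessary, since the binomial
$64x^{3}y^{3}-xy$ has six real zeros on the line $y=1-x$. For $t=3$, the
extremal example of \cite{BEH17} has, up to translation, $\alpha=(0,5,2)$ and
$\beta=(17,2,0)$. Proposition~\ref{refined} allows it $3$, $2$ and $4$ roots
in the three intervals, and these are the numbers found there.

\end{document}
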